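\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Disc Pushing and the Monodromy of Cyclic Coverings]
{Disc Pushing and the Monodromy of Cyclic Coverings of the Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{primary: 22E40. Secondary: 20F36}

\begin{abstract}
We give a short proof of Venkataramana's theorem that the pure braid group
acts through an arithmetic group on the homology of a cyclic covering of the
projective line of degree $d$, when there are at least $2d+1$ finite branch
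points and the covering is totally ramified over each of them. Sliding a disc
along loops produces a lattice in a unipotent radical in one step, and for all
the cyclotomic factors at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a subgroup of $GL_N(\Z)$, with Zariski closure $\mathcal G$.
One calls $\Gamma$ {\bf arithmetic} when its index in $\mathcal G(\Z)$ is
finite, and {\it thin} otherwise. Griffiths and Schmid \cite{GS} asked whether
the monodromy group of a family of smooth projective varieties must be
arithmetic. Deligne and Mostow \cite{DM} found thin examples among cyclic
coverings of the line with few branch points. Venkataramana \cite{V3} showed
that totally ramified branch points in sufficient number force arithmeticity.
We give a simpler proof of his theorem.

Fix integers $d\geq 2$ and $k_1,\dots,k_{n+1}$ with $1\leq k_i\leq d-1$. Let
$\mathcal C\subset\C^{n+1}$ be the set of points with distinct coordinates.
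For $a\in\mathcal C$, let $X=X_a$ be the compact Riemann surface of
\[
y^d=(x-a_1)^{k_1}\cdots(x-a_{n+1})^{k_{n+1}},
\]
and let $T$ be its automorphism $(x,y)\mapsto(x,e^{2\pi i/d}y)$. The pure braid
group $P_{n+1}=\pi_1(\mathcal C,a)$ acts by monodromy on $H_1(X,\Z)$. Its image
$\Gamma$ commutes with $T$ and preserves the intersection form.

\begin{theorem}[Venkataramana {\cite[Theorem 1]{V3}}]\label{main}
Assume that every $k_i$ is prime to $d$ and that $n\geq 2d$. Then $\Gamma$ has
finite index in the centraliser of $T$ in $Sp(H_1(X,\Z))$, and so is an
arithmetic group.

Furthermore, $\Gamma$ contains with finite index a product of irreducible
lattices of $\Q$-rank at least two, one for each divisor $e\geq 2$ of $d$.
\end{theorem}

The case $d=2$ is due to A'Campo \cite{AC}. The case in which all $k_i=1$ was
studied by McMullen \cite{Mc} and settled for $n\geq 2d$ in \cite{V2}.

The proof in \cite{V3} identifies the homology with a sum of specialised
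Gassner representations. In each summand it finds one unipotent element,
enlarges it to a lattice in a unipotent radical by an irreducibility argument,
reaches an opposite radical by Zariski density, and then argues by induction on
$n$. The summand $e=2$ is covered by A'Campo's theorem, and a lemma on products
of arithmetic groups assembles the summands. Menet and Nguyen \cite{MN} treat
the summand $e=d\geq 3$ under weaker hypotheses on the $k_i$. They first
determine the Zariski closure, then build a horospherical lattice from the
braid orbits of two unipotent elements, and conclude by a theorem of Benoist
and Miquel \cite{BM}.

\subsection{Description of the Proof}

Take a circle $c$ which separates the $a_i$ and over which the covering is
trivial. A lift of $c$ is an isotropic vector $v$ for the natural skew
hermitian form $h$ on homology. Let $u$ be any integral cycle lying over one
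side of $c$. We slide the disc on the other side along the projection of $u$.
The result is a pure braid, and it acts on $v^\perp$ by
\[
w\mapsto w+h(w,u)v
\]
(Proposition \ref{push}). The cycles over the two sides span $v^\perp$, so these
braids generate a lattice in the Heisenberg group attached to $v$. The hypothesis
$n\geq 2d$ leaves room for three such circles. Two of them cross, and give
opposite Heisenberg groups. The third is disjoint from both, and shows that the
rank is at least two. The theorem of Raghunathan and Venkataramana on unipotent
generators then applies.

That theorem, which \cite{V3} also quotes, is the only deep result used. We
need no matrices for the braid action, no irreducibility or Zariski density, no
induction, and no separate treatment of $e=2$. We need no lemma on products
either, because the Heisenberg lattice is obtained in the whole homology and
therefore meets each factor in a lattice.

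The use of subsets of the $k_i$ with sum zero modulo $d$, and the strategy of
opposite unipotent radicals, come from \cite{V2,V3}. Using both sides of one
circle, and reaching the centre of the Heisenberg group by commutators, are in
\cite{MN}. For bases of higher genus, Looijenga \cite{L1,L2} obtains unipotent
elements from curves over which the covering is trivial. Lifts of pushing maps
to coverings appear in \cite{L2}, in the arithmeticity theorem of Salter and
Tshishiku \cite{ST}, and in Hadari's work \cite{Ha}. Our contribution is the
observation that, in genus zero, pushing the two discs along arbitrary loops
replaces all the representation theory of the earlier proofs.

\section{Algebraic Groups}\label{groups}

In this section we state the theorem on unipotent generators and recall the
structure of Heisenberg groups.

\begin{theorem}[Raghunathan \cite{Ra}, Venkataramana \cite{V1}]\label{RV}
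Let $G$ be a simply connected, absolutely almost simple group over a number
field $K$, whose ranks over the archimedean completions of $K$ add up to at
least two. Let $N^+$ and $N^-$ be the unipotent radicals of two opposite proper
parabolic $K$-subgroups, and let $\Theta\subset G(K)$ be an arithmetic
subgroup. If a subgroup $H\subset\Theta$ meets both $\Theta\cap N^+$ and
$\Theta\cap N^-$ in subgroups of finite index, then $H$ has finite index in
$\Theta$.
\end{theorem}

For Theorem \ref{main} we need only the case of $K$-rank at least two. This is
the case treated in \cite{Ra}, which extends work of Tits \cite{Ti} and
Vaserstein \cite{Va}.

\begin{remark}
The papers \cite{Ra,V1} deal with minimal parabolic subgroups. The form above
is in \cite{V2} and \cite[Theorem 1]{V4}, and follows quickly from the minimal
case. Choose characteristic subgroups of finite index in $\Theta\cap N^\pm$
which lie in $H$, and let $H_0$ be the group they generate. If $L$ is the common
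Levi subgroup, then $\Theta\cap L$ normalises $H_0$, and the minimal case
applies to $H_0\cdot(\Theta\cap L)$. The infinite normal subgroup $H_0$ then has
finite index by Margulis' normal subgroup theorem \cite[Chapter IV]{Ma}.
\end{remark}

\subsection{Unitary groups}

\begin{notation}
The letter $e$ runs over the divisors $e\geq 2$ of $d$. Put
\[
R=\Q[T]/(1+T+\cdots+T^{d-1})=\prod_e E_e,
\]
where $E_e$ is the $e$-th cyclotomic field. Let $r\mapsto\bar r$ be the
involution $T\mapsto T^{-1}$. Its fixed ring is $R_0=\prod_e K_e$, with $K_e$
totally real. Note that $1-T^k$ is a unit of $R$ if $k$ is prime to $d$.

Let $V=\bigoplus_e V_e$ be a finitely generated $R$-module with a nondegenerate
skew hermitian form $h$. Thus $h$ is $R$-linear in the first variable and
$h(w',w)=-\overline{h(w,w')}$. Write $w_e$ for the component of $w$ in $V_e$.
Let $U$ be the unitary group of $h$. Fix a $\Z$-lattice $\Lambda$ spanning $V$,
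and for a subgroup $H\subset U$ let $H(\Z)$ be the stabiliser of $\Lambda$ in
$H$.
\end{notation}

Let $G_e$ be the special unitary group of $V_e$; for $e=2$ this is a symplectic
group. If $\dim_{E_e}V_e\geq 2$, it is a simply connected, absolutely almost
simple $K_e$-group, and its $K_e$-rank is the Witt index of $V_e$. We regard
$G_e(K_e)$ as a subgroup of $U$ acting trivially on the other summands. Then
$G_e(\Z)$ is an arithmetic subgroup of $G_e(K_e)$, and
\begin{equation}\label{index}
\prod_e G_e(\Z)\ \text{ has finite index in }\ U(\Z).
\end{equation}
Indeed, $\Lambda$ is commensurable with $\bigoplus_e(\Lambda\cap V_e)$. Also,
the determinant on $V_e$ of an element of $U(\Z)$ is an integer of $E_e$ all of
whose conjugates have modulus one, and so is one of finitely many roots of
unity.

\subsection{Heisenberg groups}

Let $v\in V$ satisfy $h(v,v)=0$ and $v_e\neq0$ for all $e$. Put
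\[
N_v=\{g\in U:\ gv=v,\ (g-1)v^\perp\subset Rv\}=\prod_e N_{v_e}.
\]
The factor $N_{v_e}$ is the group of $K_e$-points of the unipotent radical of
the parabolic subgroup of $G_e$ stabilising the line $E_ev_e$. Two such parabolic
subgroups are opposite when their lines are not orthogonal.

The elements of $N_v$ are the Eichler transformations
\[
\e(u,\lambda):\ w\mapsto w+h(w,u)v+h(w,v)(u+\lambda v),
\]
with $u\in v^\perp$, $\lambda\in R$ and $\lambda-\bar\lambda=h(u,u)$. They
multiply by the rule
\[
\e(u,\lambda)\,\e(u',\lambda')=\e\bigl(u+u',\lambda+\lambda'+h(u',u)\bigr).
\]
Hence $\pi:\e(u,\lambda)\mapsto u$ gives an exact sequence
\[
0\to R_0\to N_v\stackrel{\pi}{\to}v^\perp/Rv\to0,
\]
and $\pi(g)$ is determined by the action of $g$ on $v^\perp$. The commutator of
two elements with images $u$ and $u'$ is
\begin{equation}\label{comm}
h(u',u)+\overline{h(u',u)}\in R_0.
\end{equation}

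\begin{lemma}\label{heis}
Suppose that $\dim_{E_e}V_e\geq3$ for all $e$. If $H$ is a subgroup of
$N_v(\Z)$ and $\pi(H)$ spans $v^\perp/Rv$ over $\Q$, then $H$ has finite index
in $N_v(\Z)$.
\end{lemma}

\begin{proof}
Every component of $v^\perp/Rv$ is nonzero and nondegenerate. So the
$\Q$-bilinear map (\ref{comm}) is onto $R_0$, and the commutators of elements
of $H$ span $R_0$ over $\Q$. The abelian groups $\pi(N_v(\Z))$ and
$R_0\cap N_v(\Z)$ are finitely generated, since $g\mapsto g-1$ embeds them in
${\rm Hom}(\Lambda\cap v^\perp,\Lambda)$ and ${\rm End}(\Lambda)$ respectively.
Their subgroups $\pi(H)$ and $R_0\cap H$ have full rank, hence finite index.
\end{proof}

\section{Homology of Cyclic Coverings}

From now on the $k_i$ are prime to $d$. In this section we place the homology
of $X$ in the setting of Section \ref{groups} and find isotropic vectors in it.

Let $p:X\to\PP$ be the map $(x,y)\mapsto x$, and put
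$B=\{a_1,\dots,a_{n+1},\infty\}$. A loop in $\PP\setminus B$ with winding number
$m_i$ about $a_i$ lifts to a path from a point $z$ to $T^{\sum m_ik_i}z$. In
particular, each $a_i$ has a single preimage.

\subsection{The skew hermitian form}

Put $\Lambda=H_1(X,\Z)$ and $V=H_1(X,\Q)$. The $T$-invariant part of $V$ is
$H_1(\PP,\Q)=0$, so $V$ is an $R$-module. Writing a dot for the intersection
number, define
\[
h(w,w')=\sum_{j=0}^{d-1}(w\cdot T^jw')\,T^j\in R.
\]
This form is skew hermitian. The $d$ coefficients $w\cdot T^jw'$ add up to zero,
so they are determined by the element $h(w,w')$ of $R$. It follows that $h$ is
nondegenerate and that $U(\Z)$ is the centraliser of $T$ in $Sp(\Lambda)$. Thus
$\Gamma\subset U(\Z)$.

\subsection{Circles which lift}

Call a circle $c\subset\C\setminus B$ {\it admissible} if it has some of the
$a_i$ on each side, and the sum of the $k_i$ over the points inside it is
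divisible by $d$. Then $p^{-1}(c)$ consists of $d$ disjoint circles
$T^j\tilde c$. Orient $\tilde c$ and let $v\in\Lambda$ be its class; we call $v$
a {\it class of} $c$. Clearly $h(v,v)=0$.

Let $D_1,D_2$ be the closed discs in $\PP$ bounded by $c$, in either order, and
put $Y_i=p^{-1}(D_i)$. Each $Y_i$ is connected, because $D_i$ contains a point
with a single preimage.

\begin{lemma}\label{perp}
Every component $v_e$ is nonzero, and $v^\perp$ is spanned over $\Q$ by the
images of $H_1(Y_1,\Z)$ and $H_1(Y_2,\Z)$.
\end{lemma}

\begin{proof}
Go from $\tilde c$ to $T\tilde c$ through the interior of $Y_1$, and return
through the interior of $Y_2$. The resulting loop $w$ has $h(w,v)=\pm(1-T)$.
This is a unit of $R$, which proves the first claim. The second follows from the
Mayer--Vietoris sequence
\[
H_1(Y_1,\Q)\oplus H_1(Y_2,\Q)\to V\to H_0(p^{-1}(c),\Q)=\Q^d,
\]
whose last map is $w\mapsto\pm(w\cdot T^jv)_j$ and so has kernel $v^\perp$.
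\end{proof}

\section{Action of the Braid Group}

We now construct unipotent elements of $\Gamma$. We use the usual topological
description of the monodromy (see \cite{Mc} or \cite[Section 2]{MN}), in the
following form.

\begin{lemma}\label{mono}
Let $f$ be a homeomorphism of $\PP$ which is the identity near $B$, and let $F$
be a lift of $f$ to $X$ which is the identity near $p^{-1}(\infty)$. Then
$F_*\in\Gamma$.
\end{lemma}

\begin{proof}
By the Alexander trick, there is an isotopy $f_s$ from the identity to $f$,
supported in a large disc in $\C$. Then $a(s)=(f_s(a_i))_i$ is a loop in
$\mathcal C$. The $f_s$ lift to homeomorphisms $X_a\to X_{a(s)}$ which start
from the identity and trivialise the family along this loop. For large $|x|$ the
loop $s\mapsto\prod_i(x-a_i(s))^{k_i}$ does not wind around $0$. So the final
lift is the identity near $p^{-1}(\infty)$, and therefore equals $F$.
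\end{proof}

\begin{proposition}\label{push}
Let $v$ be a class of an admissible circle $c$, and let $u$ belong to
$H_1(Y_1,\Z)$ or to $H_1(Y_2,\Z)$. Then there is $g\in\Gamma$ such that
\[
gw=w+h(w,u)v\qquad\text{for all }w\in v^\perp.
\]
\end{proposition}

\begin{proof}
By symmetry we may take $u\in H_1(Y_1,\Z)$. Changing the sign of $v$ has the
same effect on the formula as changing the sign of $u$, so we may orient $c$ as
the boundary of $D_2$.

{\it Construction of $g$.} Attach a copy $T^j\Delta$ of $D_2$ to $Y_1$ along
each circle $T^j\tilde c$. This gives a closed connected surface $\hat X$, which
is a cyclic covering of $\PP$ unbranched outside $B_1=B\cap D_1$. Fix an
interior point $\tilde o$ of $\Delta$, with image $o\in D_2$. Represent the image
of $u$ in $H_1(\hat X,\Z)$ by a smooth loop $\tilde\gamma$ based at $\tilde o$
which avoids the fibres over $B_1$. Let $\gamma$ be its projection to $\PP$; it
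need not be simple.

Slide the disc $D_2$ along $\gamma$ (cf.\ \cite[Section 4.2]{FM}). That is, take
a smooth isotopy $\phi_s$ of $\PP$, equal to the identity near $B_1$, with
\[
\phi_0={\rm id},\qquad\phi_s(o)=\gamma(s),\qquad\phi_1={\rm id}\ \text{ near }D_2.
\]
Isotopy extension gives the first two conditions. Uniqueness of tubular
neighbourhoods gives the third, after a further isotopy fixing $o$, during which
we let $\gamma$ rest at $o$.

Lift $\phi_s$ to an isotopy $\tilde\phi_s$ of $\hat X$ starting from the
identity. It is the identity near the fibres over $B_1$, and
$\tilde\phi_s(T^j\tilde o)=T^j\tilde\gamma(s)$. Since $\tilde\gamma$ is closed,
$\tilde\phi_1$ fixes each $T^j\tilde o$, and so is the identity near each disc
$T^j\Delta$. Define $F:X\to X$ to be $\tilde\phi_1^{-1}$ on $Y_1$ and the
identity on $Y_2$. Then $F$ lifts $\phi_1^{-1}$ and is the identity near
$p^{-1}(B)$. By Lemma \ref{mono}, $g=F_*$ lies in $\Gamma$.

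{\it Action of $g$.} By Lemma \ref{perp} it suffices to check the formula for
loops $w$ in the interior of $Y_1$ or of $Y_2$. In the second case $gw=w$ and
$h(w,u)=0$. In the first case take $w$ smooth and transverse to the loops
$T^j\tilde\gamma$, and consider the cylinder
\[
Z:[0,1]\times S^1\to\hat X,\qquad Z(s,\theta)=\tilde\phi_s^{-1}(w(\theta)).
\]
Its boundary is $Fw-w$, so it has a class in $H_2(\hat X,Y_1;\Z)$. This group
is free on the discs $T^j\Delta$. The coefficient of $T^j\Delta$ in $[Z]$ is the
signed number of solutions of $Z(s,\theta)=T^j\tilde o$, that is, of
\[
w(\theta)=T^j\tilde\gamma(s).
\]
At a solution, $d\tilde\phi_s$ carries $(\partial_sZ,\partial_\theta Z)$ to
$(-(T^j\tilde\gamma)',w')$, so the sign is the local intersection number of $w$
with $T^j\tilde\gamma$. The coefficient is therefore
$w\cdot T^j\tilde\gamma=w\cdot T^ju$. Here we use that two cycles in $Y_1$ have
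the same intersection number in $\hat X$ as in $X$. Taking boundaries gives
\[
Fw-w=\sum_j(w\cdot T^ju)\,T^j\tilde c
\]
in $H_1(Y_1,\Z)$. The image of the right side in $V$ is $h(w,u)v$.
\end{proof}

\begin{corollary}\label{lattice}
Suppose that $\dim_{E_e}V_e\geq3$ for all $e$, and let $v$ be a class of an
admissible circle. Then $\Gamma\cap N_{v_e}$ has finite index in $N_{v_e}(\Z)$
for every $e$.
\end{corollary}

\begin{proof}
The element $g$ of Proposition \ref{push} fixes $v$, since $h(v,u)=0$. So it
lies in $N_v$, and $\pi(g)=u$. By Lemmas \ref{perp} and \ref{heis},
$\Gamma\cap N_v$ has finite index in $N_v(\Z)$. Now intersect with the subgroup
$N_{v_e}(\Z)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to find enough admissible circles. We use a classical fact about
subset sums.

\begin{lemma}\label{sums}
Given a list of $d-1$ units of $\Z/d\Z$, every element of $\Z/d\Z$ is the sum of
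a sublist, possibly empty.
\end{lemma}

\begin{proof}
Adjoining a unit $k$ to a list replaces its set $S$ of subset sums by
$S\cup(S+k)$. This is larger than $S$ unless $S+k=S$, in which case $S=\Z/d\Z$.
Start from $S=\{0\}$ and do this $d-1$ times.
\end{proof}

\begin{lemma}\label{three}
Suppose that $n\geq2d$. For a suitable base point $a$ there are classes $v,v'$
of admissible circles such that $h(v,v')$ is a unit of $R$. Moreover, every $V_e$
has Witt index at least two.
\end{lemma}

\begin{proof}
Two of the $k_i$ are equal; renumber so that $k_1=k_2$. By Lemma \ref{sums}
there are subsets $I\subset\{4,\dots,d+2\}$ and $J\subset\{d+3,\dots,2d+1\}$ with
\[
k_1+\sum_{i\in I}k_i\equiv k_3+\sum_{i\in J}k_i\equiv0\pmod d.
\]
Draw two circles $c,c'$ crossing at two points $z_1,z_2$, and a third circle
$c''$ whose disc is disjoint from their discs. Place
\begin{itemize}
\item the $a_i$ with $i\in I$ in the lens inside both $c$ and $c'$;
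\item $a_1$ inside $c$ only, and $a_2$ inside $c'$ only;
\item $a_3$ and the $a_i$ with $i\in J$ inside $c''$;
\item the remaining points outside all three circles.
\end{itemize}
The three circles are admissible. Let $v,v',v''$ be classes of them, choosing
the lifts $\tilde c$ and $\tilde c'$ to pass through the same point over $z_1$.

The circle $\tilde c$ meets $p^{-1}(c')$ exactly twice, over $z_1$ and over
$z_2$, and with opposite signs. The boundary of the lens has monodromy
$T^{\pm k_1}$, so the point of $\tilde c$ over $z_2$ lies on
$T^{\pm k_1}\tilde c'$. Hence
\[
h(v,v')=\pm(1-T^{\pm k_1}),
\]
which is a unit.

By disjointness, $v''$ is orthogonal to $v$ and $v'$. The vector $v''_e$ is
nonzero by Lemma \ref{perp}. It is not a multiple of $v_e$, because it is
orthogonal to $v'_e$ and $v_e$ is not. So $v_e$ and $v''_e$ span a totally
isotropic plane in $V_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
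Since $\mathcal C$ is connected, we may use the base point of Lemma \ref{three}.
By that lemma, $G_e$ has $K_e$-rank at least two, $\dim_{E_e}V_e\geq4$, and
$N_{v_e}$ and $N_{v'_e}$ are the unipotent radicals of opposite parabolic
subgroups of $G_e$. By Corollary \ref{lattice} and Theorem \ref{RV}, the group
$\Gamma_e=\Gamma\cap G_e(\Z)$ has finite index in $G_e(\Z)$. By (\ref{index}),
both inclusions in
\[
\prod_e\Gamma_e\subset\Gamma\subset U(\Z)
\]
have finite index. The Zariski closure $\mathcal G$ of $\Gamma$ commutes with $T$
and preserves the intersection form. Hence $\mathcal G(\Z)\subset U(\Z)$, and
$\Gamma$ is arithmetic.

Finally, $\Gamma_e$ is an arithmetic subgroup of the absolutely almost simple
$K_e$-group $G_e$. It is therefore an irreducible lattice in
$G_e(K_e\otimes_\Q\R)$, and its $\Q$-rank is the $K_e$-rank of $G_e$, which is at
least two.
\end{proof}

\begin{remark}
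If $d\notin\{2,3,4,6\}$, the same proof shows that $\Gamma$ has finite index in
$U(\Z)$ as soon as $n\geq d$. The circles $c$ and $c'$ require only $d+1$
points, and $c''$ served only to bound the dimension and the rank. The
Chevalley--Weil formula gives $\dim_{E_e}V_e\geq n-1\geq4$. If $K_e\neq\Q$, then
$G_e$ is isotropic at two or more real places. If $K_e=\Q$, then
$e\in\{2,3,4,6\}$ is a proper divisor of $d$, so $n\geq2e$. In that case $V_e$ has
Witt index at least two by Lemma \ref{three} for the degree $e$ covering
$X/\langle T^e\rangle$, whose homology contains $V_e$ with the form rescaled.
Theorem \ref{RV} applies in both cases. For the single summand $V_d$, this is
contained in \cite[Theorem C]{MN}.
\end{remark}

\end{document}
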